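\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MCov}{MCov}

\begin{document}

\title[Moment Pairs and a Talagrand Inequality for MOT]{Moment Pairs and a Talagrand Inequality for Martingale Optimal Transport}
\author{Claude}
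\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two probabilities on $\R^d$ with finite first moments form an irreducible pair in convex order if and only if they are the images of one Sobolev density $e^{\phi-\psi}$ under $\nabla\phi$ and $\nabla\psi$, with $\phi$ and $\psi$ convex. This extends the moment measure theorem of Cordero-Erausquin and Klartag from a single measure to the convex order. It also gives an affinely equivariant interpolation which increases in convex order.
We use this structure to prove a dimension-free transport-entropy inequality for martingale optimal transport (MOT). If $\nu$ is strongly log-concave and dominates $\mu$ in convex order, then some martingale coupling has squared conditional variances summing, in expectation, to at most $4H(\mu|\nu)$, and quartic cost at most $128H(\mu|\nu)$. The constant $4$ is optimal.
\end{abstract}

\maketitle

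\section{Introduction}

Let $\mu$ and $\nu$ be probabilities on $\R^d$ with finite first moments. By Strassen's theorem \cite{St} there is a \emph{martingale coupling}, i.e.\ $X\sim\mu$ and $Y\sim\nu$ with $\E[Y|X]=X$, exactly when $\mu\cx\nu$ in convex order. Martingale optimal transport (MOT) asks for the least value of $\E[c(X,Y)]$ over these couplings.

On the line, Huesmann and Stebegg \cite{HS} derived the shape of MOT optimizers from Skorokhod embeddings and classified the transformations which respect it. Their approach uses that every martingale coupling on $\R$ arises by stopping Brownian motion. This is false for $d\ge2$, where two basic questions are much less understood. What structure puts two measures in convex order? And how cheap is the best martingale coupling when they are close? We approach both through one construction, in which the process to be stopped is built from the marginals.

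\begin{definition}
A \emph{moment pair} for $(\mu,\nu)$ consists of two convex functions $\phi,\psi:\Omega\to\R$ on an open convex set $\Omega\subseteq\R^d$ such that
\[m:=e^{\phi-\psi}\,1_\Omega\]
is a probability density in $W^{1,1}(\R^d)$ and
\[(\nabla\phi)_\#m=\mu,\qquad(\nabla\psi)_\#m=\nu .\]
\end{definition}

The Sobolev condition expresses that $m$ vanishes on $\partial\Omega$. Write $I$ for the interior of the convex hull of $\supp\nu$. We call $(\mu,\nu)$ \emph{irreducible} if $I\ne\emptyset$ and there is a martingale coupling $\pi$ such that the closed convex hull of $\supp\pi_x$ is $\bar I$ for $\mu$-a.e.\ $x$. This is the usual notion \cite{DT}, \cite[Theorem D.1]{BBST}, in the full-dimensional case. Every pair in convex order becomes irreducible if we pass to the affine hull of $\supp\nu$ and contract $\mu$ slightly towards its mean.

\begin{theorem}\label{thm:pair}
Let $\mu,\nu$ be probabilities on $\R^d$ with finite first moments.
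\begin{enumerate}[(1)]
\item There is a moment pair for $(\mu,\nu)$ if and only if $(\mu,\nu)$ is irreducible.
\item Given a moment pair, put $\phi_t=(1-t)\phi+t\psi$. The measures $\mu_t=(\nabla\phi_t)_\#m$, $0\le t\le1$, increase in convex order, and $(\mu_s,\mu_t)$ is irreducible for $s<t$.
\item Suppose that $\nu$ has finite second moment. Up to translating $\Omega$ and adding a common constant to $\phi$ and $\psi$, there is at most one moment pair for which $m$ has finite second moment. If $\supp\mu$ is a compact subset of $I$, every moment pair has this property.
\end{enumerate}
\end{theorem}

The reason for (2) is visible in the smooth case. Since $\nabla m=(\nabla\phi-\nabla\psi)m$, an integration by parts gives
\begin{equation}\label{eq:FP}
\frac{d}{dt}\int f\,d\mu_t=\int\tr\big(D^2f(\nabla\phi_t)\,D^2\phi_t\big)\,dm ,
\end{equation}
which is nonnegative for convex $f$. Thus $(\mu_t)$ is at once a generalized Wasserstein geodesic in the sense of \cite{AGS} and the marginal flow of a martingale.

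The construction involves no reference process and no scalar product. In particular it commutes with the affine transformations, which for $d=1$ form the first family in \cite[Theorem 1.2]{HS}. Indeed, up to a normalizing constant, $\phi(A^\top\theta)+b\cdot\theta$ and $\psi(A^\top\theta)+b\cdot\theta$ are a moment pair for the images of $\mu,\nu$ under an invertible map $x\mapsto Ax+b$.

Our second result is a martingale counterpart of Talagrand's inequality \cite{Ta}. Call $\nu$ \emph{strongly log-concave} if it has a density $e^{-V}$ with $V-\frac12|\cdot|^2$ convex, the value $+\infty$ being allowed. Write $H$ for relative entropy and $\|\cdot\|$ for the Hilbert--Schmidt norm.

\begin{theorem}\label{thm:tal}
Let $\nu$ be strongly log-concave, $\mu\cx\nu$ and $H(\mu|\nu)<\infty$.
\begin{enumerate}[(1)]
\item There is a martingale coupling $(X,Y)$ of $\mu$ and $\nu$ such that, for every orthonormal basis $(e_i)$,
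\[\sum_{i=1}^d\E\big[\Var(e_i\cdot Y\,|\,X)^2\big]\le4H(\mu|\nu),\qquad
\sum_{i=1}^d\E\big[(e_i\cdot(Y-X))^4\big]\le128H(\mu|\nu).\]
\item If $\mu$ is strongly log-concave as well, there is a continuous martingale $M$ with $M_0\sim\mu$, $M_1\sim\nu$ and $d\langle M\rangle_t=a_t(M_t)\,dt$ such that
\[\E\int_0^1\|a_t(M_t)\|^2\,dt\le4H(\mu|\nu).\]
\end{enumerate}
In both parts the constant $4$ is optimal in every dimension.
\end{theorem}

Part (1) requires neither irreducibility nor any regularity of $\mu$ beyond finite entropy. To see that the constant $4$ is optimal, take $\nu=N(0,\mathrm{Id})$ and $\mu=N(0,(1-\eps)\mathrm{Id})$. By Jensen's inequality each left-hand side is at least $d\eps^2$, while $H(\mu|\nu)=d\eps^2/4+O(d\eps^3)$. The same example shows that the exponent $4$ in the cost cannot be replaced by any $p\in[2,4)$.

\subsection{Related literature}
The geometry of MOT on the line goes back to \cite{BJ}; for its relation to Skorokhod embedding see \cite{BCH,HS,BNS}.

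For $\mu=\delta_0$, Theorem \ref{thm:pair} is the moment measure theorem of Cordero-Erausquin and Klartag \cite{CK}, which builds on \cite{WZ,BB}. We use their theorem for uniqueness but not for existence. In that case Fathi \cite{Fa} found that $D^2\psi$ yields a Stein kernel, and \eqref{eq:FP} extends his computation. A different link between moment measures and martingales appears in \cite{BWZ}.

Formally, $m$ minimizes $\Ent(m)+\MCov(m,\nu)-\MCov(m,\mu)$, where $\MCov$ is the maximal covariance. This combines Santambrogio's functional for moment measures \cite{Sa} with the characterization of the convex order in \cite{WiZh}, and it resembles the Bass functional \cite{BST}. For infinitesimally close marginals one formally obtains Abreu's equation, and Donaldson's stability condition for that equation \cite{Do} suggested part (1) of Theorem \ref{thm:pair}.

The closest known structure theorem is the existence of Bass martingales for irreducible pairs \cite{BBHK,BBST}, which are defined through a reference Brownian motion. They are unique under the compact support condition in Theorem \ref{thm:pair}(3), but not in general \cite{BHP}.

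As for bounds on the cost, the martingale Wasserstein inequality of \cite{JM} fails for $d\ge2$ and exponents below $2$ \cite{BrJu,JS}. For exponents at least $2$ it holds for all martingale couplings at once \cite{JS}. That bound involves moments of $\nu$, and in the Gaussian example above it has order $\eps$ rather than $\eps^2$. The martingale transport inequalities of \cite{Fo,Cont} compare laws on path space by specific entropy, and the barycentric inequalities of \cite{GRST} do not impose the martingale constraint. Costs depending on the diffusion matrix are studied in \cite{HT,BBV}. We know of no earlier bound on the MOT value by the relative entropy of the marginals.

\subsection{Outline}
Section \ref{sec:prel} collects standard facts and two lemmas on integration by parts. Section \ref{sec:pair} proves parts (1) and (2) of Theorem \ref{thm:pair}, and Section \ref{sec:mot} proves Theorem \ref{thm:tal}. Section \ref{sec:conj} states a conjecture. The uniqueness statement is not used elsewhere and is proved in the appendix.

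\section{Preliminaries}\label{sec:prel}

\subsection{Martingale couplings}
For a centred measure $\mu$ and $0<\lambda<1$, let $\mu^\lambda$ be its image under $x\mapsto\lambda x$. If $\pi$ is a martingale coupling of $\mu$ and $\nu$, then sending $\lambda x$ to $\lambda\pi_x+(1-\lambda)\nu$ gives a martingale coupling of $\mu^\lambda$ and $\nu$. Hence $(\mu^\lambda,\nu)$ is irreducible whenever $I\neq\emptyset$.

Martingale couplings whose second marginals are uniformly integrable are tight, and their weak limits are martingale couplings. The left-hand sides in Theorem \ref{thm:tal}(1) are weakly lower semicontinuous on martingale couplings. For the first one this follows from
\[\E\big[\Var(e\cdot Y|X)^2\big]=\sup_{0\le g\in C_c}\E\big[2g(X)(e\cdot(Y-X))^2-g(X)^2\big].\]

\subsection{Convex gradients}
We identify densities with measures and extend convex functions by $+\infty$ outside their domain. Hessians of convex functions are understood in the sense of Alexandrov. We use Brenier's theorem, Rockafellar's theorem and the stability of cyclical monotonicity under weak limits \cite[Chapters 5 and 9]{Vi}.

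We also use McCann's change of variables \cite[Section 4]{Mc}. If $\chi$ is convex on an open convex set $U$ and $\rho$ is a probability density, then
\begin{equation}\label{eq:area}
\int_U\rho(\nabla\chi)\det D^2\chi\,d\theta\le1 .
\end{equation}
If moreover $(\nabla\chi)_\#m=\rho$ for a density $m$, then
\begin{equation}\label{eq:MA}
\rho(\nabla\chi)\det D^2\chi=m\qquad m\text{-a.e.}
\end{equation}

\subsection{Integration by parts}
Fix a moment pair and put
\[v:=\nabla\psi-\nabla\phi,\qquad\text{so that}\qquad\nabla m=-vm .\]

\begin{lemma}\label{lem:lines}
Let $e$ be a unit vector.
\begin{enumerate}[(1)]
\item On almost every chord of $\Omega$ parallel to $e$, bounded or not, $m$ tends to $0$ at both ends. If $p\ge1$ and $e\cdot v\in L^{p+1}(m)$, then $|e\cdot v|^pm$ has essential lower limit $0$ at both ends.
\item If $k:\Omega\to[0,1]$ is locally Lipschitz and $\nabla k\in L^1(m)$, then $km\in W^{1,1}(\R^d)$.
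\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $m$ to almost every line is in $W^{1,1}(\R)$ and vanishes off the chord. This gives the first claim. If $|e\cdot v|^pm\ge c>0$ a.e.\ near an end, then $|e\cdot v|^{p+1}m\ge c|\partial_e\log m|$ there. The latter is not integrable because $m\to0$. For (2), note that $km$ is absolutely continuous on almost every line and has integrable derivative.
\end{proof}

\begin{lemma}\label{lem:div}
Let $\chi$ be convex on $\Omega$, and let $f$ be smooth, convex and Lipschitz on $\R^d$. If $0\le q\in W^{1,1}(\R^d)$ vanishes outside $\Omega$, then
\[-\int\nabla f(\nabla\chi)\cdot\nabla q\,d\theta\ \ge\ \int\tr\big(D^2f(\nabla\chi)D^2\chi\big)\,q\,d\theta\ \ge\ 0 .\]
\end{lemma}

\begin{proof}
For smooth $\chi$ and $q\in C_c^\infty(\Omega)$ the first relation is an equality. The trace of a product of two positive semidefinite matrices is nonnegative. Mollifications of $\chi$ converge a.e.\ together with their first and second derivatives. Moreover, $q$ is the limit in $W^{1,1}$ and a.e.\ of nonnegative functions in $C_c^\infty(\Omega)$: cut it off, contract it towards a point of $\Omega$ and mollify. Take these two limits in turn, using the boundedness of $\nabla f$ on the left and Fatou's lemma on the right.
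\end{proof}

\section{Convex Order via Moment Pairs}\label{sec:pair}

\subsection{From Moment Pairs to Martingales}

\begin{proposition}\label{prop:conv}
If $(\mu,\nu)$ has a moment pair, then $(\mu,\nu)$ is irreducible.
\end{proposition}

\begin{proof}
The conjugate $\phi^*$ is finite $\mu$-a.e. For $\phi^*(x)<\infty$ and $0<t<1$ define
\[q_{x,t}(\theta):=m(\theta)\exp\Big(-\frac{\phi(\theta)+\phi^*(x)-x\cdot\theta}{t}\Big).\]
Then $0<q_{x,t}\le m$ on $\Omega$. By Lemma \ref{lem:lines}(2), $q_{x,t}\in W^{1,1}(\R^d)$, and
\[\nabla q_{x,t}=-t^{-1}(\nabla\phi_t-x)\,q_{x,t}.\]
This gradient integrates to zero, so $(\nabla\phi_t)_\#q_{x,t}$ has barycentre $x$.

Let $f$ be smooth, convex and Lipschitz. Lemma \ref{lem:div}, applied to $m-q_{x,t}$, gives
\begin{align*}
\frac d{dt}\int f\,d\mu_t&=-\int\nabla f(\nabla\phi_t)\cdot\nabla m\,d\theta\ \ge\ \frac1t\int\nabla f(\nabla\phi_t)\cdot(\nabla\phi_t-x)\,dq_{x,t}\\
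&\ge\frac1t\int\big(f(\nabla\phi_t)-f(x)\big)\,dq_{x,t}.
\end{align*}
The last integral is nonnegative by Jensen's inequality, so we may drop the factor $1/t$. Let $P_x$ be the measure $\int_0^1(\nabla\phi_t)_\#q_{x,t}\,dt$, completed to a probability by an atom at $x$. It has barycentre $x$, and integration in $t$ yields
\[\int f\,d\nu-\int f\,d\mu\ge\int f\,dP_x-f(x).\]
Integrating against $\mu$ we get $\mu P\cx\nu$. By Strassen's theorem there is a martingale kernel $Q$ from $\mu P$ to $\nu$. Then $\pi_x=P_xQ$ defines a martingale coupling of $\mu$ and $\nu$.

For $\mu$-a.e.\ $x$, the closed convex hull of $\supp\pi_x$ contains $\supp P_x$. The latter contains $\supp\nu$, because $q_{x,t}$ is equivalent to $m$ and $\nabla\phi_t\to\nabla\psi$ as $t\to1$. Finally, if $\nu$ were carried by a hyperplane with normal $e$, the same hyperplane would carry $\mu$. Then $\partial_em=0$, which is impossible. Hence $I\ne\emptyset$.
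\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}(2)]
Put $r=t-s$, so that $\phi_s-\phi_t=r(\phi-\psi)$. The functions $r^{-1}\phi_s(r\theta)+d\log r$ and $r^{-1}\phi_t(r\theta)$ form a moment pair for $(\mu_s,\mu_t)$ with density $r^dm(r\theta)$. Apply Proposition \ref{prop:conv}.
\end{proof}

\subsection{Finitely Supported Marginals}
We write $h_K$ for the support function of a set $K$.

\begin{lemma}\label{lem:finite}
Let $\alpha\cx\nu$ be centred and finitely supported, with $I\neq\emptyset$, and let $\mu=\alpha^\lambda$ for some $0<\lambda<1$. Then $(\mu,\nu)$ has a moment pair on $\Omega=\R^d$ in which $\phi,\psi$ are maxima of finitely many affine functions and $m$ decays exponentially.
\end{lemma}

\begin{proof}
Write $\mu=\sum\mu_i\delta_{x_i}$ and $\nu=\sum\nu_j\delta_{y_j}$ with distinct atoms. For real vectors $a,b$ put
\begin{gather*}
\psi_a(\theta)=\max_j(\theta\cdot y_j-a_j),\qquad\phi_b(\theta)=\max_i(\theta\cdot x_i-b_i),\\
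G(a,b)=\sum_j\nu_ja_j-\sum_i\mu_ib_i-\log\int e^{\phi_b-\psi_a}\,d\theta .
\end{gather*}
Since $0\in I$ and $x_i\in\lambda\bar I$, the integrand decays exponentially and $G$ is $C^1$. With $m$ the normalization of $e^{\phi_b-\psi_a}$,
\[\partial_{a_j}G=\nu_j-m(\nabla\psi_a=y_j),\qquad\partial_{b_i}G=m(\nabla\phi_b=x_i)-\mu_i .\]
It therefore suffices to find a critical point of $G$.

Fix $a$. Adding a constant to $b$ does not change $G$, so we normalize $\min_ib_i=0$. Then $G(a,b)\le C-\sum\mu_ib_i$, locally uniformly in $a$, and a maximizer $b(a)$ exists. It is unique. Indeed, for two maximizers $b,b'$ we have $\phi_{(b+b')/2}\le(\phi_b+\phi_{b'})/2$, so equality holds in the Cauchy--Schwarz inequality and $\phi_b-\phi_{b'}$ is constant. At a maximizer every slope $x_i$ occurs, so $b_i=\phi_b^*(x_i)$, and $b=b'$ follows. Consequently $b(a)$ is continuous, and $\mathcal G(a)=G(a,b(a))$ is differentiable with gradient $\nabla_aG(a,b(a))$.

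It remains to show that $\mathcal G$ attains its minimum. Put $u=\psi_a^*$. Replacing $a_j$ by $u(y_j)\le a_j$ leaves $\psi_a$ unchanged and does not increase $\mathcal G$. Subtracting from $a$ the values of an affine function does not change $\mathcal G$. We may thus restrict to those $a$ for which $a_j=u(y_j)$ and $u\ge0=u(0)$.

For such $a$, let $A=\max_ja_j$ and take $b_i=u(x_i)\ge0$. Then $\phi_b\le\psi_a$, $\phi_b\le\lambda h_I$ and $\psi_a\ge h_I-A$. Hence $\int e^{\phi_b-\psi_a}d\theta\le C(1+A)^d$. Also $\int u\,d\mu\le\lambda\int u\,d\alpha\le\lambda\int u\,d\nu$. Therefore
\[\mathcal G(a)\ge(1-\lambda)(\min_j\nu_j)A-d\log(1+A)-C,\]
which tends to infinity with $A$.
\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem \ref{thm:pair}(1)]
One implication is Proposition \ref{prop:conv}. For the other, let $(X,Y)\sim\pi$ be a coupling as in the definition of irreducibility. We may assume that $\mu,\nu$ are centred. Note that $0\in I$ and $\mu(I)=1$.

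\emph{Step 1: approximation.} Take refining finite partitions of $\R^d$ which generate the Borel sets. Let $Y_n=g_n(Y)$ be the conditional expectation of $Y$ given its cell in the $n$-th partition. Let $X_n$ be the conditional expectation of $Y_n$ given the cell of $X$. Then $X_n\to X$ and $Y_n\to Y$ in $L^1$, and $g_n(y)\to y$ for $\nu$-a.e.\ $y$.

Let $\mu_n,\nu_n$ be the laws of $(1-\frac1n)X_n$ and $Y_n$. For large $n$, Lemma \ref{lem:finite} gives a moment pair $(\phi_n,\psi_n)$ for them, with density $m_n$ and $v_n=\nabla\psi_n-\nabla\phi_n$. After translating $\theta$ and adding a common constant, we may assume that $u_n=\psi_n^*$ satisfies $u_n\ge0=u_n(0)$.

Since $\theta\in\partial u_n(\nabla\psi_n(\theta))$ and $u_n((1-\frac1n)X_n)\le u_n(X_n)$,
\begin{equation}\label{eq:gap}
\E[u_n(Y_n)-u_n(X_n)]\le\int\big(u_n(\nabla\psi_n)-u_n(\nabla\phi_n)\big)\,dm_n\le\int\theta\cdot v_n\,dm_n=d .
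\end{equation}

\emph{Step 2: local bounds.} Let $\ell_{n,x}$ be an affine function supporting the polyhedral function $u_n$ at the value taken by $X_n$ when $X=x$. Choose it to depend only on the cell of $x$. By \eqref{eq:gap},
\[\iint(u_n-\ell_{n,x})(g_n(y))\,\pi_x(dy)\,\mu(dx)\le d ,\]
and the integrand is nonnegative. By Fatou's lemma we can fix one point $x$ and a subsequence along which the inner integral is bounded. We can also require that $g_n(y)\to y$ for $\pi_x$-a.e.\ $y$, and that $\supp\pi_x$ has closed convex hull $\bar I$.

Let $K\subset I$ be compact. There are finitely many open balls $B_j$ with $\pi_x(B_j)>0$ such that $K$ lies in the convex hull of any choice of points $z_j\in B_j$. As $\liminf_n\pi_x(g_n\in B_j)>0$, we can choose the $z_j$, depending on $n$, so that $(u_n-\ell_{n,x})(z_j)$ stays bounded. Thus $u_n-\ell_{n,x}\ge0$ is eventually bounded on $K$.

The function $-\ell_{n,x}$ supports $u_n-\ell_{n,x}$ at $0\in I$, so its coefficients are bounded too. Hence $u_n\le M_K$ on $K$ for large $n$, with $M_K$ independent of $n$. Since $\psi_n(0)=0$, this gives
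\begin{equation}\label{eq:growth}
\theta\cdot\nabla\psi_n(\theta)\ge\psi_n(\theta)\ge h_K(\theta)-M_K .
\end{equation}

\emph{Step 3: tightness.} For $R>0$ let $\zeta(\theta)=\min(1,(|\theta|/R-1)^+)$. The field $\zeta\theta/|\theta|$ has divergence at most $d/R$, so
\[\int\zeta\,\frac\theta{|\theta|}\cdot v_n\,dm_n\le\frac dR .\]
For compact convex $K\subset I$, unit vectors $e$ and $z\in\R^d$, we have $h_K(e)-e\cdot z\ge\dist(z,K^c)-\dist(z,K)$. Together with \eqref{eq:growth} this yields, for large $n$,
\[\int\zeta\,\dist(\nabla\phi_n,K^c)\,dm_n\le\frac{d+M_K}R+\int\dist(z,K)\,\mu_n(dz).\]

Given $\eps>0$, choose an open set $U$ with compact closure in $I$ and $\mu(U)>1-\eps$. Choose $\delta>0$ such that the closed $\delta$-neighbourhood of $\bar U$ lies in $I$. Finally take $K$ containing this neighbourhood and so large that $\int\dist(z,K)\,\mu(dz)<\eps\delta$. We obtain
\[\limsup_nm_n(|\theta|>2R)\le2\eps+\frac{d+M_K}{\delta R},\]
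so $(m_n)$ is tight.

\emph{Step 4: the limit.} Along a further subsequence, the law of $(\theta,\nabla\phi_n,\nabla\psi_n)$ under $m_n$ converges to the law of a triple $(\theta,x,y)$ with marginals $m,\mu,\nu$. The $m_n$ are bounded in $W^{1,1}$, hence in $L^{d/(d-1)}$ (in $L^\infty$ if $d=1$). So $m$ has a density.

The laws of $(\theta,x)$ and $(\theta,y)$ have cyclically monotone supports. Hence $x=\nabla\phi(\theta)$ and $y=\nabla\psi(\theta)$ for convex functions $\phi,\psi$. The interior $\Omega$ of the intersection of their domains carries $m$.

By uniform integrability, the identity $\nabla m_n=-v_nm_n$ passes to the limit in the sense of distributions on $\R^d$. Thus $m\in W^{1,1}(\R^d)$ and $\nabla m=(\nabla\phi-\nabla\psi)m$. The function $me^{\psi-\phi}$ has zero gradient on $\Omega$, so it is a positive constant there. We absorb this constant in $\phi$.
\end{proof}

\section{MOT via Moment Pairs}\label{sec:mot}

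We first turn a moment pair into a martingale coupling whose cost is controlled by $D^2\psi$ alone. Then we bound $D^2\psi$ by the relative entropy.

\subsection{Embedding at an Exponential Time}
Let $(\phi,\psi)$ be a moment pair in which $\phi$ is a maximum of finitely many affine functions. Write $\mu=\sum_i\mu_i\delta_{x_i}$, and let $A_i\subseteq\Omega$ be the open cell on which $\nabla\phi=x_i$. For $i\ne k$, the face $F_{ik}=\Omega\cap\bar A_i\cap\bar A_k$ is orthogonal to $x_k-x_i$. Put
\[\omega_{ik}=\frac{m}{|x_k-x_i|}\,\mathcal H^{d-1}\big|_{F_{ik}},\qquad c_{ik}=\omega_{ik}(F_{ik}).\]
The numbers $c_{ik}$ are finite because $m\in W^{1,1}(\R^d)$.

Let $Z$ be the stationary reversible Markov chain with jump rates $c_{ik}/\mu_i$ and marginal law $(\mu_i)$. Let $T$ be an independent exponential time of mean one. Given these, draw $\Theta$ from $m$ conditioned on $A_{Z_T}$, and set
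\[X=x_{Z_0},\qquad Y=\nabla\psi(\Theta).\]
Embeddings at an exponential time were used on the line in \cite{CHO}. The variance estimate below is a resolvent bound in the spirit of \cite{KV}.

\begin{proposition}\label{prop:chain}
$(X,Y)$ is a martingale coupling of $\mu$ and $\nu$. If $\nabla\psi\in W^{1,2}_{loc}(\Omega)\cap L^4(m)$ and $D^2\psi\in L^2(m)$, then for every unit vector $e$,
\[\E\big[\Var(e\cdot Y|X)^2\big]\le4\int(\partial_{ee}\psi)^2dm,\qquad
\E\big[(e\cdot(Y-X))^4\big]\le128\int(\partial_{ee}\psi)^2dm .\]
\end{proposition}

\begin{proof}
By stationarity $\Theta\sim m$, so the marginals are correct. Let $L$ be the generator of $Z$, and let $R=(1-L)^{-1}$ be the transition matrix from $Z_0$ to $Z_T$. We regard functions of the state as functions on $\Omega$, and write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(m)$. A hat denotes $m$-averages over cells. Sums over $\{i,k\}$ run over unordered pairs. Put
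\[\mathcal E(f,g)=\sum_{\{i,k\}}c_{ik}(f(k)-f(i))(g(k)-g(i))=-\langle Lf,g\rangle .\]
Fix $e$ and abbreviate
\[\xi=\partial_e\phi,\quad y=\partial_e\psi,\quad w=y-\xi,\quad\tau=\partial_{ee}\psi,\quad\Delta_{ik}=\xi(k)-\xi(i).\]

\emph{Step 1: integration along chords.} Lines in direction $e$ cross $F_{ik}$ with Jacobian $|\Delta_{ik}|/|x_k-x_i|$, and they pass from $A_i$ to $A_k$ when $\Delta_{ik}>0$. Let $G$ be piecewise absolutely continuous on almost every chord, with $Gm\to0$ at the ends. Write $G_i$ for its trace from $A_i$. Integrating $\partial_e(Gm)$ gives
\begin{equation}\label{eq:jump}
\int(Gw-\partial_eG)\,dm=\sum_{\{i,k\}}\int\Delta_{ik}(G_k-G_i)\,d\omega_{ik},
\end{equation}
provided that the terms are integrable. On the left, $\partial_eG$ is the derivative inside the cells.

Taking for $G$ an arbitrary function $g$ of the state gives $\langle w,g\rangle=\mathcal E(\xi,g)$. That is, $L\xi=-\hat w$. Hence
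\[\E[e\cdot Y|Z_0]=R(\xi+\hat w)(Z_0)=R(1-L)\xi(Z_0)=e\cdot X ,\]
which is the martingale property.

Now assume the hypotheses on $\psi$. For $p=2,4$ let
\[\kappa_p(i)=\widehat{w^p}(i)+\mu_i^{-1}\sum_kc_{ik}\Delta_{ik}^p .\]
On $F_{ik}$ put $\bar w=y-(\xi(i)+\xi(k))/2$, so that the traces of $w$ are $w_i=\bar w+\Delta_{ik}/2$ and $w_k=\bar w-\Delta_{ik}/2$. Define
\[B=\sum_{\{i,k\}}\int\bar w^2\Delta_{ik}^2\,d\omega_{ik},\qquad S=\sum_{\{i,k\}}c_{ik}\Delta_{ik}^4 .\]
We apply \eqref{eq:jump} to $G=w^3$ and to $G=gw$. In both cases $Gm$ has an integrable derivative inside the cells. It therefore has limits at the ends of almost every chord, and these vanish by Lemma \ref{lem:lines}(1). For $G=w^3$ all jumps have the same sign, and we get
\begin{equation}\label{eq:cube}
3B+\tfrac14S=\int(3w^2\tau-w^4)\,dm .
\end{equation}
In particular $B<\infty$. The choice $G=gw$ then gives
\begin{equation}\label{eq:kappa}
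\langle\kappa_2,g\rangle=\langle2\tau-w^2,g\rangle+2\sum_{\{i,k\}}\int\bar w\,\Delta_{ik}\,(g(k)-g(i))\,d\omega_{ik}.
\end{equation}

\emph{Step 2: the resolvent bound.} Take $g=R\kappa_2$, so that $\langle\kappa_2,g\rangle=\langle g,g\rangle+\mathcal E(g,g)$. The Cauchy--Schwarz inequality in \eqref{eq:kappa}, followed by \eqref{eq:cube}, yields
\begin{equation}\label{eq:res}
\langle\kappa_2,R\kappa_2\rangle\le\int(2\tau-w^2)^2dm+4B=4\int\tau^2dm-\frac13\Big(\int w^4dm+S\Big).
\end{equation}

\emph{Step 3: moments.} For a polynomial $F$ of degree at most four, let $D_F(s,\delta)=F(s+\delta)-F(s)-F'(s)\delta$. Since $L\xi=-\hat w$,
\[\big(\widehat{F(y)}-(1-L)F(\xi)\big)(j)=\widehat{D_F(\xi,w)}(j)+\mu_j^{-1}\sum_kc_{jk}D_F(\xi(j),\Delta_{jk}).\]
Applying $R$ to the left-hand side and evaluating at $i$ gives $\E[F(e\cdot Y)|Z_0=i]-F(\xi(i))$.

For $F(s)=s^2$ we find $\Var(e\cdot Y|X)=R\kappa_2(Z_0)$. As $\langle R\kappa_2,R\kappa_2\rangle\le\langle\kappa_2,R\kappa_2\rangle$, the first estimate follows from \eqref{eq:res}.

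For $F(s)=(s-\xi(i))^4$ we have $D_F(s,\delta)\le8(s-\xi(i))^2\delta^2+3\delta^4$. Averaging over $i$,
\[\E\big[(e\cdot(Y-X))^4\big]\le8\,\E\big[(\xi(Z_T)-\xi(Z_0))^2\kappa_2(Z_T)\big]+3\langle\kappa_4,1\rangle .\]
By reversibility we may replace $\kappa_2(Z_T)$ by $\kappa_2(Z_0)$. Moreover $\xi(Z_T)-\xi(Z_0)=e\cdot(Y-X)-w(\Theta)$. Its conditional second moment given $Z_0$ is therefore at most $2R\kappa_2+2R\widehat{w^2}\le4R\kappa_2$. Hence
\[\E\big[(e\cdot(Y-X))^4\big]\le32\langle\kappa_2,R\kappa_2\rangle+3\int w^4dm+6S ,\]
and \eqref{eq:res} gives the second estimate.
\end{proof}

\subsection{Entropy Controls the Hessian}
We return to a general moment pair and write $J=\int|v|^2dm$ for the Fisher information of $m$. It is finite if $\nu$ has finite second moment. The next estimate is due to Kolesnikov \cite{Ko}; we include a proof which covers our nonsmooth setting.

\begin{lemma}\label{lem:kol}
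Let $J<\infty$, and let $\chi$ be convex on $\Omega$ with $(\nabla\chi)_\#m=e^{-V}$ strongly log-concave. Then $\nabla\chi\in W^{1,2}_{loc}(\Omega)$ and $\int\|D^2\chi\|^2dm\le J$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and $h>0$, and let the subscripts $\pm$ denote evaluation at $\theta\pm he$. Apply \eqref{eq:area} to $(\chi_++\chi_-)/2$ on the set $\{\theta:\theta\pm he\in\Omega\}$. The strong convexity of $V$, the concavity of $\log\det$ and \eqref{eq:MA} give
\[\int\sqrt{m_+m_-}\;e^{|\nabla\chi_+-\nabla\chi_-|^2/8}\,d\theta\le1 .\]
Since $\sqrt m\in W^{1,2}(\R^d)$, it follows that
\[\frac18\int\sqrt{m_+m_-}\,|\nabla\chi_+-\nabla\chi_-|^2d\theta\le\frac12\int(\sqrt{m_+}-\sqrt{m_-})^2d\theta\le\frac{h^2}2\int(e\cdot v)^2dm .\]
As $m$ is locally bounded below on $\Omega$, the difference quotients of $\nabla\chi$ are locally bounded in $L^2$. This gives the regularity. Fatou's lemma yields $\int|D^2\chi\,e|^2dm\le\int(e\cdot v)^2dm$, and we sum over an orthonormal basis.
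\end{proof}

The next proof starts with the transport argument for Talagrand's inequality (cf.\ \cite{CE}), which gives only $J\le2H$. The sharp constant comes from retaining the determinant term and using $\nabla m=-vm$ a second time.

\begin{lemma}\label{lem:ent}
If $\nu=e^{-V}$ is strongly log-concave, then $J\le H(\mu|\nu)$.
\end{lemma}

\begin{proof}
Assume that $H=H(\mu|\nu)<\infty$, and let $g=d\mu/d\nu$. By \eqref{eq:MA}, the matrices $A=D^2\phi$ and $W=D^2\psi$ are positive definite a.e. Hence $N=W^{-1}A$ has positive eigenvalues, and
\[\log g(\nabla\phi)=V(\nabla\phi)-V(\nabla\psi)-\log\det N .\]
For $0<s<1$ put $r_s=\log\det((1-s)\mathrm{Id}+sN)-s\log\det N\ge0$. Apply \eqref{eq:area} to $(1-s)\psi+s\phi$ and $\nu$. By the strong convexity of $V$,
\[1\ge\int\exp\Big(-s\log g(\nabla\phi)+\frac{s(1-s)}2|v|^2+r_s\Big)\,dm .\]
Jensen's inequality gives $H\ge\frac{1-s}2J+\int s^{-1}r_s\,dm$. Letting $s\to0$ and using Fatou's lemma,
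\begin{equation}\label{eq:H}
H\ge\frac12J+\int(\tr N-d-\log\det N)\,dm .
\end{equation}

The matrix $(\mathrm{Id}+W)N=(W^{-1}+\mathrm{Id})A$ also has positive eigenvalues. So its log-determinant is at most $\tr N+\tr A-d$. Therefore
\begin{equation}\label{eq:matrix}
\tr N-d-\log\det N\ge\log\det(\mathrm{Id}+W)-\tr A\ge\tr(W-A)-\tfrac12\|W\|^2 .
\end{equation}

By Lemma \ref{lem:kol}, $\partial_e\psi$ is locally absolutely continuous on almost every chord parallel to $e$. On such a chord, parametrized by arc length $s$,
\[d\big((e\cdot v)m\big)=\big(\partial_{ee}\psi-(e\cdot v)^2\big)m\,ds-m\,d(\partial_e\phi),\qquad d(\partial_e\phi)\ge e\cdot Ae\,ds .\]
Integrate between points which approach the two ends and along which $(e\cdot v)m\to0$. Such points exist by Lemma \ref{lem:lines}(1). Integrating over the chords and summing over a basis gives $\int\tr(W-A)\,dm\ge J$.

Since $\int\|W\|^2dm\le J$ by Lemma \ref{lem:kol}, the estimates \eqref{eq:H} and \eqref{eq:matrix} yield $H\ge\frac12J+J-\frac12J=J$.
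\end{proof}

\subsection{Proof of Theorem \ref{thm:tal}}
We may assume that $\mu$ and $\nu$ are centred.

\emph{Part (1) for irreducible pairs.} Let $(\phi,\psi)$ be a moment pair, given by Theorem \ref{thm:pair}(1). By Lemmas \ref{lem:kol} and \ref{lem:ent},
\begin{equation}\label{eq:key}
\int\|D^2\psi\|^2dm\le J\le H(\mu|\nu).
\end{equation}
Also $\nabla\psi\in L^4(m)$, because $\nu$ has all moments.

Let $\phi_n$ be the maximum of supporting affine functions of $\phi$ at the first $n$ points of a dense sequence in $\Omega$. Then $\phi_n\uparrow\phi$ and $\nabla\phi_n\to\nabla\phi$ a.e., and $z_n=\int e^{\phi_n-\phi}dm\uparrow1$. By Lemma \ref{lem:lines}(2), $(\phi_n-\log z_n,\psi)$ is a moment pair with density $m_n\le m/z_n$. Its marginals converge weakly to $\mu$ and $\nu$, and the second one is at most $\nu/z_n$.

Take a weak limit point of the couplings from Proposition \ref{prop:chain}. It is a martingale coupling of $\mu$ and $\nu$. By lower semicontinuity it satisfies both estimates of that proposition, with the density $m$ and for every $e$. Summing over an orthonormal basis and using \eqref{eq:key} proves the claim.

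\emph{Part (1) in general.} The pairs $(\mu^\lambda,\nu)$ are irreducible. With $\Ent(\mu)=\int\mu\log\mu$, the convexity of $V$ gives
\begin{equation}\label{eq:lambda}
H(\mu^\lambda|\nu)\le\Ent(\mu)-d\log\lambda+\lambda\int V\,d\mu+(1-\lambda)V(0).
\end{equation}
The right-hand side tends to $H(\mu|\nu)$ as $\lambda\to1$. Again we pass to a weak limit point of the couplings.

\emph{Part (2).} Let first $(\mu,\nu)$ be irreducible. Lemma \ref{lem:kol} now applies to both $\phi$ and $\psi$, so $\int\|D^2\phi_t\|^2dm\le J\le H(\mu|\nu)$ for all $t$. For $f\in C_c^\infty$, the field $\nabla f(\nabla\phi_t)$ is bounded and lies in $W^{1,2}_{loc}(\Omega)$, with derivative in $L^1(m)$. Integration along chords therefore proves \eqref{eq:FP}. Let $a_t(z)$ be the conditional $m$-expectation of $2D^2\phi_t$ given $\nabla\phi_t=z$. It is positive semidefinite, and
\begin{equation}\label{eq:flow}
\partial_t\mu_t=\frac12\sum_{i,j}\partial_{ij}(a_t^{ij}\mu_t),\qquad\int_0^1\!\!\int\|a_t\|^2d\mu_t\,dt\le4H(\mu|\nu).
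\end{equation}

For a general pair, apply this to $(\mu^\lambda,\nu)$, noting that $\mu^\lambda$ is strongly log-concave. The resulting curves are dominated by $\nu$ in convex order, and they are weakly equicontinuous by \eqref{eq:flow}. Along a sequence $\lambda\to1$ they converge. So do the matrix measures $a_t\mu_t\,dt$, and their limit has a density obeying the same $L^2$ bound \cite[Theorem 5.4.4]{AGS}. By \eqref{eq:lambda}, we obtain \eqref{eq:flow} for a weakly continuous curve from $\mu$ to $\nu$.

Finally we use the superposition principle \cite[Theorem 2.5]{Tr}. It states that a weakly continuous probability solution of a Fokker--Planck equation with integrable coefficients is the marginal flow of a continuous solution of the corresponding martingale problem. Here this solution $M$ is a true martingale, because $\E\tr\langle M\rangle_1<\infty$. The optimality of the constant was shown in the introduction. \qed

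\section{Towards a Matrix Inequality}\label{sec:conj}

Theorem \ref{thm:tal}(1) controls the diagonal of the conditional covariance matrix in every fixed basis. It is natural to expect the same bound for the whole matrix.

\begin{conjecture*}
If $\nu$ is strongly log-concave and $\mu\cx\nu$, some martingale coupling satisfies $\E\|\Cov(Y|X)\|^2\le4H(\mu|\nu)$.
\end{conjecture*}

For $d=1$ this is Theorem \ref{thm:tal}(1). For strongly log-concave $\mu$ it follows from Theorem \ref{thm:tal}(2), since $\Cov(M_1|M_0)=\E[\int_0^1a_t(M_t)\,dt\,|\,M_0]$. We have not proved it in general. We also do not know the best constant for the quartic cost, or whether uniqueness in Theorem \ref{thm:pair}(3) holds without the moment condition on $m$.

\appendix

\section{Proof of Theorem \ref{thm:pair}(3)}

Suppose first that $\supp\mu$ is a compact subset of $I$. Let $K\subset I$ be its closed $\delta$-neighbourhood, with $\delta>0$ small. The convex function $\psi^*$ is finite $\nu$-a.e., hence finite on $I$ and bounded on $K$. So $\psi\ge h_K-C$. Since $\nabla\phi\in\supp\mu$ a.e.\ on $\Omega$, we also have $\phi\le h_{\supp\mu}+C$ there. Thus $m\le Ce^{-\delta|\theta|}$, which proves the last assertion.

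For uniqueness we need two results of \cite{CK}. They concern convex functions $\psi$ with $0<\int e^{-\psi}<\infty$ which are \emph{essentially continuous}: the lower semicontinuous hull of $\psi$ is infinite at $\mathcal H^{d-1}$-a.e.\ boundary point of the domain. By zero boundary trace, this holds if $e^{-\psi}\in W^{1,1}(\R^d)$. Put $z_\psi=\int e^{-\psi}$ and $\rho_\psi=(\nabla\psi)_\#(e^{-\psi}/z_\psi)$.

First, $\rho_\psi$ determines $\psi$ up to a translation and an additive constant \cite[Theorem 2]{CK}. Second, by \cite[Theorem 8]{CK}, two such functions satisfy
\begin{equation}\label{eq:prekopa}
\int(\psi'^*-\psi^*)\,d\rho_\psi\ge\log(z_{\psi'}/z_\psi).
\end{equation}

Let $(\phi,\psi)$ and $(\phi',\psi')$ be moment pairs for the centred pair $(\mu,\nu)$, where $\nu,m,m'$ have finite second moments. By the Sobolev embedding and the moment bound, $\log m\in L^1(m)$. The functions $\psi(\theta)$ and $\psi^*(\nabla\psi(\theta))$ are $m$-integrable, because both have affine minorants and their sum is $\theta\cdot\nabla\psi$. The same holds for $\phi$ and for the primed pair.

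\emph{Step 1: a localized entropy inequality.} Choose densities $\rho_n\to\mu$ in the quadratic Wasserstein distance. Let $\nabla\chi$ and $\nabla f$ be the Brenier maps from $m$ to $\rho_n$ and from $\rho_n$ to $m'$, and put $S_n=\nabla f\circ\nabla\chi$. Let $k:\Omega\to[0,1]$ be locally Lipschitz with $\nabla k\in L^2(m)$, and put $q=km$.

Lemma \ref{lem:div} remains true for this $f$ and $q$. To see this, consider the Lipschitz functions $f_R(z)=\sup_{|\theta|\le R}(\theta\cdot z-f^*(\theta))$. Apply the lemma to mollifications of $f_R$. Their first and second derivatives converge $\rho_n$-a.e., so the inequality holds for $f_R$. Then let $R\to\infty$. For large $R$ we have $|\nabla f_R|\le|\nabla f|$ $\rho_n$-a.e., and $f_R=f$ near each point of differentiability with $|\nabla f|<R$. In both limits we use dominated convergence on the left and Fatou's lemma on the right.

By \eqref{eq:MA}, the matrix $D^2f(\nabla\chi)D^2\chi$ has positive eigenvalues and determinant $m/m'(S_n)$. Using $\tr N-d\ge\log\det N$ and $-\int\theta\cdot\nabla q=d\int q$, we get
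\[\int(kv-\nabla k)\cdot(S_n-\theta)\,dm\ge\int k\log\frac{m}{m'(S_n)}\,dm .\]

Along a subsequence, $(\theta,\nabla\chi,S_n)$ converges in law to a triple $(\theta,X,\theta')$. By the stability and uniqueness of optimal couplings, $X=\nabla\phi(\theta)=\nabla\phi'(\theta')$. The laws of $\theta$ and $S_n$ do not depend on $n$. Expectations of products $a(\theta)b(S_n)$ therefore converge whenever $(a,b)$ lies in $L^2\times L^2$ or in $L^\infty\times L^1$. Hence
\[\mathcal R(k):=\E\Big[(kv-\nabla k)(\theta)\cdot(\theta'-\theta)-k(\theta)\log\frac{m(\theta)}{m'(\theta')}\Big]\ge0 .\]
Exchanging the two pairs gives $\mathcal R'(1)\ge0$ for the same coupling.

\emph{Step 2: equality.} Put $Y=\nabla\psi(\theta)$ and $Y'=\nabla\psi'(\theta')$. Then
\[\mathcal R(1)+\mathcal R'(1)=\E[(Y-Y')\cdot\theta']+\E[(Y'-Y)\cdot\theta].\]
Both terms are nonpositive, because $(\theta',Y')$ and $(\theta,Y)$ are optimal couplings. So both vanish. It follows that $\mathcal R(1)=0$ and, by Brenier's uniqueness theorem, that $Y=Y'$. As $\mathcal R(k)+\mathcal R(1-k)=\mathcal R(1)$, we conclude that $\mathcal R(k)=0$ for every admissible $k$.

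\emph{Step 3: identification of $\psi$.} The convex set $\{\phi^*<\infty\}$ carries $\mu$, so it contains the barycentre $0$. Hence $\phi$ is bounded below, and we normalize $\inf\phi=\inf\phi'=0$. Take $k=e^{-\phi}$ and $k'=e^{-\phi'}$. Then $km=e^{-\psi}$ and $k'm'=e^{-\psi'}$ lie in $W^{1,1}(\R^d)$, and $kv-\nabla k=k\nabla\psi$. Since $Y=Y'$,
\[\log\frac{k'(\theta')}{k(\theta)}=\log\frac{m(\theta)}{m'(\theta')}-Y\cdot(\theta'-\theta)+(\psi'^*-\psi^*)(Y).\]
Multiply by $k(\theta)$ and take expectations. By $\mathcal R(k)=0$ and \eqref{eq:prekopa},
\[\E\Big[k(\theta)\log\frac{k'(\theta')}{k(\theta)}\Big]\ge z_\psi\log\frac{z_{\psi'}}{z_\psi},\qquad\text{where }z_\psi=\E\,k(\theta),\quad z_{\psi'}=\E\,k'(\theta').\]
This is the equality case of Jensen's inequality, so $k'(\theta')/k(\theta)$ is a.s.\ constant. Together with $Y=Y'$ this gives $\rho_\psi=\rho_{\psi'}$. After translating $\theta'$ and adding a common constant to $\phi',\psi'$, we may thus assume that $\Omega'=\Omega$ and $\psi'=\psi$.

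\emph{Step 4: identification of $\phi$.} We still have $X=\nabla\phi(\theta)=\nabla\phi'(\theta')$. By convexity,
\[H(m|m')+H(m'|m)=\E\big[(\phi(\theta)-\phi(\theta'))+(\phi'(\theta')-\phi'(\theta))\big]\le0 .\]
Hence $m=m'$, and so $\phi=\phi'$. \qed

\begin{thebibliography}{99}
\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed., Birkh\"auser, 2008.
\bibitem{BWZ} J.~Backhoff, Z.~Wang, X.~Zhang. Exciting games and Monge--Amp\`ere equations. arXiv:2412.01995.
\bibitem{BBHK} J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann, S.~K\"allblad. Martingale Benamou--Brenier: a probabilistic perspective. \emph{Ann. Probab.} 48 (2020).
\bibitem{BBST} J.~Backhoff-Veraguas, M.~Beiglb\"ock, W.~Schachermayer, B.~Tschiderer. Existence of Bass martingales and the martingale Benamou--Brenier problem in $\R^d$. arXiv:2306.11019.
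\bibitem{BST} J.~Backhoff-Veraguas, W.~Schachermayer, B.~Tschiderer. The Bass functional of martingale transport. arXiv:2309.11181.
\bibitem{BBV} A.~Baradat, J.-D.~Benamou, F.-X.~Vialard. Martingale and signed diffusive optimal transport: geodesics and gradient flows. arXiv:2611.19210.
\bibitem{BCH} M.~Beiglb\"ock, A.~Cox, M.~Huesmann. Optimal transport and Skorokhod embedding. \emph{Invent. Math.} 208 (2017).
\bibitem{BHP} M.~Beiglb\"ock, M.~Hasenbichler, G.~Pammer. Bass martingales need not stretch. arXiv:2611.06758.
\bibitem{BJ} M.~Beiglb\"ock, N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44 (2016).
\bibitem{BNS} M.~Beiglb\"ock, M.~Nutz, F.~Stebegg. Fine properties of the optimal Skorokhod embedding problem. \emph{J. Eur. Math. Soc.} 24 (2022).
\bibitem{BB} R.~Berman, B.~Berndtsson. Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties. \emph{Ann. Fac. Sci. Toulouse Math.} 22 (2013).
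\bibitem{BrJu} M.~Br\"uckerhoff, N.~Juillet. Instability of martingale optimal transport in dimension $d\ge2$. arXiv:2101.06964.
\bibitem{Cont} R.~Cont. Legendre duality and a sharp symmetrised transport inequality for continuous martingales. arXiv:2612.21277.
\bibitem{CE} D.~Cordero-Erausquin. Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.} 161 (2002).
\bibitem{CK} D.~Cordero-Erausquin, B.~Klartag. Moment measures. \emph{J. Funct. Anal.} 268 (2015); arXiv:1304.0630.
\bibitem{CHO} A.~Cox, D.~Hobson, J.~Ob{\l}\'oj. Time-homogeneous diffusions with a given marginal at a random time. \emph{ESAIM Probab. Stat.} 15 (2011).
\bibitem{DT} H.~De~March, N.~Touzi. Irreducible convex paving for decomposition of multidimensional martingale transport plans. \emph{Ann. Probab.} 47 (2019).
\bibitem{Do} S.~Donaldson. Scalar curvature and stability of toric varieties. \emph{J. Differential Geom.} 62 (2002).
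\bibitem{Fa} M.~Fathi. Stein kernels and moment maps. \emph{Ann. Probab.} 47 (2019).
\bibitem{Fo} H.~F\"ollmer. Optimal couplings on Wiener space and an extension of Talagrand's transport inequality. In \emph{Stochastic Analysis, Filtering, and Stochastic Optimization}, Springer, 2022.
\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M.~Samson, P.~Tetali. Kantorovich duality for general transport costs and applications. \emph{J. Funct. Anal.} 273 (2017).
\bibitem{HS} M.~Huesmann, F.~Stebegg. Monotonicity preserving transformations of MOT and SEP. \emph{Stochastic Process. Appl.} 128 (2018).
\bibitem{HT} M.~Huesmann, D.~Trevisan. A Benamou--Brenier formulation of martingale optimal transport. \emph{Bernoulli} 25 (2019).
\bibitem{JM} B.~Jourdain, W.~Margheriti. Martingale Wasserstein inequality for probability measures in the convex order. arXiv:2011.11599.
\bibitem{JS} B.~Jourdain, K.~Shao. Maximal martingale Wasserstein inequality. arXiv:2310.08492.
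\bibitem{KV} C.~Kipnis, S.~R.~S.~Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986).
\bibitem{Ko} A.~Kolesnikov. On Sobolev regularity of mass transport and transportation inequalities. \emph{Theory Probab. Appl.} 57 (2013).
\bibitem{Mc} R.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997).
\bibitem{Sa} F.~Santambrogio. Dealing with moment measures via entropy and optimal transport. \emph{J. Funct. Anal.} 271 (2016).
\bibitem{St} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{Ta} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6 (1996).
\bibitem{Tr} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.} 21 (2016).
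\bibitem{Vi} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem{WZ} X.-J.~Wang, X.~Zhu. K\"ahler--Ricci solitons on toric manifolds with positive first Chern class. \emph{Adv. Math.} 188 (2004).
\bibitem{WiZh} J.~Wiesel, E.~Zhang. An optimal transport based characterization of convex order. arXiv:2207.01235.
\end{thebibliography}

\end{document}
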